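\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}
\newcommand{\inv}{^{-1}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\bb}{\mathfrak b}
\newcommand{\uu}{\mathfrak u}
\newcommand{\ft}{\mathfrak t}
\newcommand{\e}{\mathbf e}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Op}{\operatorname{Op}}

\begin{document}

\title[Toda systems on the sphere]
{Toda systems on the sphere with at most two non-integral singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

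\keywords{Toda systems, opers, Steinberg variety, conical singularities}
\subjclass[2020]{35J47, 17B80, 34M35, 14C17}

\begin{abstract}
Let $G$ be a simple simply connected complex algebraic group. We classify the
solutions of the Toda system of $G$ on the Riemann sphere with any number of
singular sources, provided that all but two of them have integral strengths.
The solutions form finitely many copies of a symmetric space. Counted with
positive multiplicities, the number of copies is an explicit alternating sum of
weight multiplicities for the Langlands dual Lie algebra. This gives a necessary
and sufficient condition for solvability, which does not depend on the positions
of the sources. For $SL_2$ it specializes to the criterion of Eremenko,
Gabrielov and Tarasov for spherical metrics.
\end{abstract}
\maketitle

\section{Introduction}

A metric of curvature one with conical singularities on the Riemann sphere is a
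solution of the Liouville equation with point sources. The analogue of this
equation for a simple Lie algebra of rank $r$ with Cartan matrix $(a_{ij})$ is
the Toda system
\begin{equation}\label{e:intro}
\Delta u_i+4\sum_{j=1}^r a_{ij}e^{u_j}=4\pi\sum_k\gamma_{k,i}\,\delta_{z_k},
\qquad i=1,\dotsc,r,
\end{equation}
together with a condition at infinity. The strengths $\gamma_{k,i}$ are real
numbers greater than $-1$. The basic problem is to decide for which strengths
and positions there is a solution, and to find all solutions. We call the source
$z_k$ \emph{integral} if all the $\gamma_{k,i}$ are integers.

For the Liouville equation a good deal is known. If all sources are integral one
is counting rational functions with given critical points, see Goldberg
\cite{Gol} and Scherbak \cite{Sch}. Three sources were treated by Umehara and
Yamada \cite{UY} and Eremenko \cite{Ere}. Eremenko, Gabrielov and Tarasov
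\cite{EGT} solved the case of two non-integral sources and any number of
integral ones.

In higher rank the problem with two sources on the sphere was solved in type $A$
by Lin, Wei and Ye \cite{LWY}, after the case without sources had been settled
by Jost and Wang \cite{JW}, and in all types by Karmakar, Lin, Nie and Wei
\cite{KLNW}. Lin, Nie and Wei \cite{LNW} studied three sources in type $A$ when
the associated linear equation is hypergeometric. If all sources are integral,
the problem can be translated into the enumeration of opers without monodromy.
In type $A$ this is Schubert calculus \cite{EH}, and in general it is covered by
Rybnikov's theorem on the Gaudin model \cite{Ryb}.

In this paper we treat all Lie types and any number of sources, two of which may
have arbitrary real strengths. Place these two at $0$ and $\infty$. The answer
is expressed through the following data.
\begin{enumerate}
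\item The real coweights $\mu_0$ and $\mu_\infty$ with coordinates
$\gamma_{0,i}+1$ and $\gamma_{\infty,i}+1$.
\item The centralizer $H$ of $\exp(2\pi i\mu_0)$ in the simply connected group
$G$.
\item The tensor product $V$ of the irreducible representations of the Langlands
dual Lie algebra whose highest weights are the remaining strengths.
\end{enumerate}
Our main result, Theorem~\ref{t:main}, says that the solutions of
\eqref{e:intro} form finitely many copies of the symmetric space of $H$, and
that their number, with positive multiplicities, is
$$
\Big|\sum_{w\in W}(-1)^{\ell(w)}\dim V[-\mu_0-w\mu_\infty]\Big|.
$$
In particular there is a solution if and only if this number is nonzero.

A solution gives rise to an oper, that is, a Lie-theoretic version of a scalar
linear differential equation, whose monodromy is unitary. For $SL_2$ the group
$H$ is either a torus or all of $G$. In higher rank it can be anything in
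between, including a subgroup which is not a Levi subgroup, and this is the main
difficulty. Unitarity then requires the vanishing of logarithmic terms at $0$,
and the resulting system of equations is overdetermined. We interpret its
solutions as the points of a proper intersection in a manifold of monodromy
data. A relation among cycles on the Steinberg variety of $H$ then reduces the
count to the case of generic complex $\mu_0$. There we use a complete
intersection argument modelled on one of Feigin, Frenkel and Rybnikov
\cite{FFR}. The generic case is closely related to the work of Mukhin and
Varchenko \cite{MV} on quasi-polynomials.

We do not treat three or more non-integral sources. Nor do we show that the
multiplicities are equal to one for generic positions, although for integral
strengths this follows from \cite{Ryb}. The proof of the main theorem does not
use the Gaudin model. In the final section we give examples and compare our
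formula with the known cases.

\section{Background and notation}

Let $G$ be a simple simply connected algebraic group over $\C$ of rank $r$. We
fix a maximal torus $T$, a Borel subgroup $B=TU$ and the opposite unipotent
group $U_-$. Lie algebras are denoted by the corresponding gothic letters. Let
$\Delta\supset\Delta_+$ be the roots and the positive roots, $N=|\Delta_+|$, and
let $\alpha_i$, $\alpha_i^\vee$ and $\omega_i$ be the simple roots, simple
coroots and fundamental weights. We choose root vectors $e_\alpha$ and Chevalley
generators $e_i,f_i$. The Weyl group is $W$, its longest element is $w_0$, and
$\eps$ is its sign character.

Let $Q^\vee\subset P^\vee\subset\ft_\R$ be the coroot lattice, the coweight
lattice and their real span, and define $\rho\in P^\vee$ by $\alpha_i(\rho)=1$.
We write $\e(x)=\exp(2\pi i x)$ for $x\in\ft$. The kernel of $\e$ is $Q^\vee$,
and $\e(P^\vee)$ is the center of $G$. For dominant $\lambda\in P^\vee$ let
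$V_\lambda$ be the irreducible representation of the Langlands dual Lie algebra
$\g^\vee$ with highest weight $\lambda$. Weight spaces are denoted by square
brackets.

Let $g\mapsto g^*$ be the antiholomorphic anti-involution with $e_i^*=f_i$, and
let $K=\{g\ |\ g^*g=1\}$. In the $i$-th fundamental representation of $G$ we fix
a $K$-invariant norm and a highest weight vector $v_i^+$ of norm one.

Since $G$ is simply connected, the centralizer of $\e(x)$ is connected
\cite{Ste}. Its roots are the $\alpha$ with $\alpha(x)\in\Z$, and its Weyl group
is the stabilizer of $\e(x)$ in $W$. So $W$ acts freely on the orbit of $\e(x)$
precisely when $x$ lies in the connected open set
$$
\ft^\circ:=\{x\in\ft\ |\ \alpha(x)\notin\Z\text{ for all }\alpha\in\Delta\}.
$$

Set $f=\sum f_i$ and complete it to a principal triple $(e,2\rho,f)$. We grade
$\g$ by $\ad\rho$. Let $d_1,\dotsc,d_r$ be the degrees of $W$, and choose a
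basis $p_1,\dotsc,p_r$ of the centralizer $\g^e$ with $p_j$ of degree $d_j-1$.
We have
\begin{equation}\label{e:degrees}
\sum_j(d_j-1)=N,\qquad \prod_j(d_j-1)!=\prod_{\alpha\in\Delta_+}\alpha(\rho).
\end{equation}
By Kostant \cite{Kos}, $f+\g^e$ maps isomorphically to $\ft/W$, and two elements
of $f+\bb$ with the same image in $\ft/W$ are conjugate under $U$.

\section{Solutions of the Toda system and unitary opers}\label{s:opers}

\subsection{}\label{s:system}
Fix distinct points $z_0=0,z_1,\dotsc,z_m$ in $\C$ and let $\Omega$ be their
complement. Fix $\gamma_0,\dotsc,\gamma_m,\gamma_\infty\in\ft_\R$ such that each
$$
\mu_k:=\gamma_k+\rho
$$
is strictly dominant. By a \emph{solution} we mean a smooth map
$\varphi:\Omega\to\ft_\R$ satisfying
\begin{equation}\label{e:toda}
\begin{aligned}
&\partial\bar\partial\varphi+\sum_j e^{\alpha_j(\varphi)}\alpha_j^\vee=0,\\
&\varphi=\gamma_k\log|z-z_k|^2+O(1)&&\text{as } z\to z_k,\\
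&\varphi=-(\gamma_\infty+2\rho)\log|z|^2+O(1)&&\text{as } z\to\infty,
\end{aligned}
\end{equation}
where $\partial=\partial/\partial z$. This is \eqref{e:intro} for
$u_i=\alpha_i(\varphi)$, $a_{ij}=\alpha_i(\alpha_j^\vee)$ and
$\gamma_{k,i}=\alpha_i(\gamma_k)$. The boundary conditions say that the metric
$e^{u_i}|dz|^2$ has cone angle $2\pi\alpha_i(\mu_k)$ at each marked point,
including $\infty$.

Throughout we assume that $\gamma_1,\dotsc,\gamma_m\in P^\vee$. These coweights
are then dominant. We also assume $m\ge1$, which is no loss since $\gamma_1=0$
is allowed.

\subsection{}
An \emph{oper} on $\Omega$ is a differential equation
\begin{equation}\label{e:oper}
\Phi\inv\partial\Phi=f+v,\qquad v=\sum_j v_j(z)p_j,
\end{equation}
for a multi-valued holomorphic $G$-valued function $\Phi$, where the $v_j$ are
holomorphic on $\Omega$. Monodromy acts on $\Phi$ by left multiplication. By
Drinfeld and Sokolov \cite{DS}, an equation $\Psi\inv\partial\Psi=f+b$ with
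$\bb$-valued $b$ is brought into the form \eqref{e:oper} by a unique
substitution $\Psi=\Phi n$ with $U$-valued $n$. Both $n$ and $v$ are polynomials
in $b$ and its $\partial$-derivatives. If $b=-\partial\varphi$, then $v_j$ is
homogeneous of weight $d_j$, where $\partial^l\varphi$ has weight $l$.

At $z_k$ set $t=z-z_k$ and $\Theta=\Phi\,t^{-\rho}$. Then
\begin{equation}\label{e:log}
t\,\Theta\inv\partial_t\Theta=A(t),\qquad A(t)=f-\rho+\sum_j t^{d_j}v_j\,p_j.
\end{equation}
At $\infty$ set $t=1/z$ and $\Theta=\Phi\,z^{-\rho}$. We get an equation of the
same shape with $A(t)=-(f-\rho+\sum_j z^{d_j}v_jp_j)$. In either case we say
that the oper has \emph{exponent} $\mu\in\ft$ at the point if $A$ is holomorphic
at $t=0$ and $A(0)$ has the same image in $\ft/W$ as $-\mu$. The monodromy of
$\Theta$ about $t=0$ then has the same image in $T/W$ as $\e(-\mu)$. Note that
$f-\rho+\g^e\to\ft/W$ is an isomorphism, because it differs from Kostant's by
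terms of lower weight. For example the oper obtained from $b=-\gamma/t$ has
$A(t)$ constant and conjugate to $f-\gamma-\rho$, so its exponent at $t=0$ is
$\gamma+\rho$.

We recall the normal form at a regular singular point, compare \cite{BV}. If $g$
lies in a Borel subgroup $CBC\inv$, then by its \emph{image in $T$} we mean the
$T$-component of $C\inv gC$.

\begin{lem}\label{l:local}
Let $A(t)$ be a holomorphic $\g$-valued germ with $A(0)$ conjugate to $-\mu$,
where $\operatorname{Re}\alpha_i(\mu)>0$ for all $i$. Every solution of
$t\,\Theta\inv\partial_t\Theta=A$ has the form
$$
\Theta=C\,t^{n}\,t^{-\mu}\,h(t),\qquad
n=\sum_{\alpha(\mu)\in\Z_{>0}}P_\alpha e_\alpha,
$$
with $C\in G$, $P_\alpha\in\C$ and $h$ holomorphic at $0$. Moreover:
\begin{enumerate}
\item The monodromy is $C\exp(2\pi i n)\e(-\mu)C\inv$. It lies in $B'=CBC\inv$,
has image $\e(-\mu)$ in $T$, and is semisimple if and only if $n=0$.
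\item If $X\in\bb'$, then $\Ad(\Theta\inv)X$ is bounded on sectors as $t\to0$.
\item If $A$ and $\mu$ depend holomorphically on parameters, then locally $B'$
can be chosen to do so as well.
\item If $A(0)$ is fixed, then $P_\alpha$ can be taken to be a polynomial in the
Taylor coefficients $A_l$, homogeneous of degree $\alpha(\mu)$ when $A_l$ has
degree $l$. In this case $C$ is holomorphic in any parameters.
\end{enumerate}
\end{lem}

\begin{proof}
Since $\mu$ is regular we may assume $A(0)=-\mu$. The gauge transformation
$\exp(t^lX)$ changes $A_l$ by $(\ad\mu-l)X$ and leaves the earlier coefficients
alone. The operator $\ad\mu-l$ is invertible on $\ft\oplus\uu_-$ for all
$l\ge1$, and on $\g$ for large $l$. So finitely many such steps, followed by a
convergent gauge transformation removing all terms of high order, make $A+\mu$ a
$\uu$-valued polynomial vanishing at $0$. This can be done holomorphically in
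parameters. For fixed $\mu$, further $U$-valued gauge transformations, which do
not change $B'$, give $A=-\mu+\sum P_\alpha t^{\alpha(\mu)}e_\alpha$. This
equation is solved by $t^nt^{-\mu}$. All four assertions follow.
\end{proof}

\subsection{}
Set $\gamma=\gamma_1+\dotsb+\gamma_m$. For $a,b\in\ft$ let $\Op(a,b)$ be the set
of opers with exponent $a$ at $0$, exponent $b$ at $\infty$, and exponent
$\mu_k$ at $z_k$ for $1\le k\le m$. Fix a base point, at which we set $\Phi=1$,
and standard loops about $z_0,\dotsc,z_m$ whose product is a large circle. We
write the monodromies of $\Phi$ about $0$, about $z_k$ and about the large
circle as
$$
\e(\rho)\,g_0,\qquad \e(-\gamma_k)\,g_k,\qquad \e(\rho-\gamma)\,g_\infty,
$$
respectively. The first factors are central, and
\begin{equation}\label{e:product}
g_\infty=g_0\,g_1\dotsm g_m.
\end{equation}
The elements $g_1,\dotsc,g_m$ are unipotent. The elements $g_0$ and $g_\infty$
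have the same images in $T/W$ as $\e(-a)$ and $\e(b+\gamma)$.

\begin{defn}
An oper in $\Op(\mu_0,\mu_\infty)$ is \emph{unitary} if $g_1=\dotsb=g_m=1$ and
$g_0$ is semisimple.
\end{defn}

Since $\mu_0$ is real, this says exactly that the monodromy group is conjugate
into $K$. Let
$$
s:=\e(-\mu_0),\qquad H:=Z_G(s).
$$
The local part of the following correspondence is classical \cite{LS}, and for
the behavior at the sources compare \cite{LWY,KLNW}. We include a proof.

\begin{prop}\label{p:corr}
There is a surjection from the set of solutions of \eqref{e:toda} to the set of
unitary opers, each fiber of which is in bijection with $H/(H\cap K)$.
\end{prop}

\begin{proof}
The differential equation in \eqref{e:toda} is the compatibility condition for
\begin{equation}\label{e:lax}
\Psi\inv\partial\Psi=f-\partial\varphi,\qquad
\Psi\inv\bar\partial\Psi=-\sum_j e^{\alpha_j(\varphi)}e_j.
\end{equation}
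The functions $\Psi^*\Psi$ and $\exp(-\varphi)$ satisfy the same linear first
order system. So we may require $\Psi^*\Psi=\exp(-\varphi)$. This determines
$\Psi$ up to left multiplication by $K$, and forces its monodromy into $K$.

Write $\Psi=\Phi n$ as above, so that $\Phi\inv\partial\Phi=f+v$. Then
$E=\Phi\inv\bar\partial\Phi$ is $\uu$-valued and
$\partial E+[f+v,E]=\bar\partial v$. If $E_l$ were the lowest nonzero graded
component of $E$, then $[f,E_l]\in\g^e\cap[f,\g]=0$, which is impossible for
$l\ge1$. Hence $\Phi$ and $v$ are holomorphic, and we have an oper.

Conversely let $\Phi$ solve \eqref{e:oper}. By the Iwasawa decomposition there
are unique $n$ and $\varphi$ with $\Psi:=\Phi n\in K\exp(-\varphi/2)$. Then
$D=\Psi\inv\partial\Psi$ lies in $f+\bb$ and $D'=\Psi\inv\bar\partial\Psi$ lies
in $\uu$. Differentiating $\Psi^*\Psi=\exp(-\varphi)$ gives
$-\partial\varphi=D+\Ad(\exp\varphi)D'^*$, and comparing components we obtain
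\eqref{e:lax}. So $\varphi$ solves the differential equation, and it is
single-valued if $\Phi$ has monodromy in $K$. The two constructions are inverse
to each other, and
\begin{equation}\label{e:norm}
e^{-\omega_i(\varphi)}=|\Phi v_i^+|^2.
\end{equation}

It remains to match the boundary conditions with the exponents. Let $\varphi$ be
a solution, and near a marked point let $\psi$ be the bounded remainder in
\eqref{e:toda}. In the local coordinate,
$\partial_t\bar\partial_t\psi=-\sum_j|t|^{2\alpha_j(\mu_k)-2}
e^{\alpha_j(\psi)}\alpha_j^\vee$. The right hand side is in $L^p$ for some
$p>1$, so $\psi$ is continuous at $t=0$. On a fixed annulus the functions
$\psi(Rt)-\psi(0)$ therefore tend to zero as $R\to0$, and by elliptic regularity
so do all their derivatives. Thus $t^l\partial_t^l\psi\to0$ for $l\ge1$. By
homogeneity of the $v_j$, the function $A(t)$ has a limit at $t=0$, and this
limit is the same as for $\psi=0$. So the exponent is $\mu_k$.

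Now start from a unitary oper. By Lemma~\ref{l:local} we have
$\Theta=Ct^{-\mu_k}h(t)$, where $A(0)=\Ad(h(0)\inv)(-\mu_k)$. The element
$A(0)\in\pm f+\bb$ is conjugate under $U$ to $\pm f-\mu_k$, which is conjugate
under $U_-$ to $-\mu_k$. Hence $h(0)\in TU_-U$, and $h(0)v_i^+$ has a nonzero
component of highest weight. It follows that $|\Theta v_i^+|$ is comparable to
$|t|^{-\omega_i(\mu_k)}$. By \eqref{e:norm} this is the required boundary
condition.

Finally, choose a solution $\Phi_0$ of a unitary oper whose monodromy group is
generated by $s$ up to central factors. Then $x\Phi_0$ has monodromy in $K$ if
and only if $x^*x$ commutes with $s$. So the fiber is the set of positive
self-adjoint elements of $H$, which is $H/(H\cap K)$.
\end{proof}

\section{The number of solutions}\label{s:main}

Let $V=V_{\gamma_1}\otimes\dotsb\otimes V_{\gamma_m}$ and define
\begin{equation}\label{e:M}
M:=\Big|\sum_{w\in W}\eps(w)\dim V[-\mu_0-w\mu_\infty]\Big|.
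\end{equation}

\begin{thm}\label{t:main}
For any positions $z_1,\dotsc,z_m$, the set of solutions of \eqref{e:toda} is a
finite disjoint union of copies of $H/(H\cap K)$. To each copy one can attach a
positive integer multiplicity so that the sum of the multiplicities is $M$. In
particular there are at most $M$ copies, and \eqref{e:toda} has a solution if
and only if $M\neq0$.
\end{thm}

The multiplicities are local intersection numbers, defined in
Section~\ref{s:proof}. Let $\Delta_H$ and $W_H$ be the root system and Weyl
group of $H$, let $B_H=B\cap H$, and let $w_H$ be the longest element of $W_H$.
The weights of $V$ lie in $\gamma+Q^\vee$, so only the elements of
$$
\mathcal C:=\{w\in W\ |\ \mu_0+w\mu_\infty+\gamma\in Q^\vee\}
$$
contribute to \eqref{e:M}. This set is either empty or a coset $W_Hw_1$. In the
second case we choose $w_1$ so that $w_1\mu_\infty$ is dominant for $B_H$.
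Equivalently, $w_1Bw_1\inv\cap H=B_H$.

\begin{cor}\label{c:main}
The solvability of \eqref{e:toda} does not depend on $z_1,\dotsc,z_m$.
Furthermore:
\begin{enumerate}
\item If $\alpha(\mu_0)\notin\Z$ for all roots $\alpha$, then there is a
solution if and only if $-\mu_0-w\mu_\infty$ is a weight of $V_\gamma$ for some
$w\in W$.
\item If the coroots of $H$ are the roots of a subalgebra
$\h^\vee\subset\g^\vee$, for example if $G$ is simply laced, and if
$\mathcal C\ne\emptyset$, then
$$
M=\dim\big(L_{\mu_0}\otimes V\otimes L_{w_1\mu_\infty}\big)^{\h^\vee}.
$$
Here $L_\mu$ is the irreducible finite-dimensional representation of $\h^\vee$
with infinitesimal character $\mu$.
\item If $\gamma_0,\gamma_\infty\in P^\vee$, then
$M=\dim(V_{\gamma_0}\otimes\dotsb\otimes V_{\gamma_m}\otimes
V_{\gamma_\infty})^{\g^\vee}$.
\end{enumerate}
\end{cor}

\begin{proof}
In case (1) the set $\mathcal C$ has at most one element, and $V$ and $V_\gamma$
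have the same weights. Parts (2) and (3) follow from Weyl's character formula.
\end{proof}

\section{A finite flat family of opers}\label{s:family}

\subsection{}
In this section we impose trivial monodromy at $z_1,\dotsc,z_m$ and let the
exponents at $0$ and $\infty$ vary. For $a\in\ft$ let $Z_a$ be the subscheme of
the affine space $\bigcup_b\Op(a,b)$ defined by the polynomials $P_\alpha$ of
Lemma~\ref{l:local} at the points $z_1,\dotsc,z_m$. As an analytic space it is
given by $g_1=\dotsb=g_m=1$. The following lemma and its use are essentially due
to Feigin, Frenkel and Rybnikov \cite{FFR}.

\begin{lem}\label{l:slope}
Consider an oper on $\C^*$ with $v_j=\sum_{l=0}^{d_j-1}v_{j,l}\,t^{l-d_j}$. If
its monodromy is central, then $v_{j,l}=0$ for all $l\ge1$.
\end{lem}

\begin{proof}
Suppose not, and let $\sigma\in(0,1)$ be the largest value of $l/d_j$ with
$v_{j,l}\ne0$. A gauge transformation by $t^{\sigma\rho}$ turns \eqref{e:log}
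into an equation with leading term $t^\sigma(f+p)$ at $t=\infty$, where
$0\ne p\in\g^e$. The element $f+p$ is not nilpotent. So the connection
$\mathcal E$ associated to the adjoint representation has largest slope $\sigma$
at $\infty$.

At $t=0$ this connection is regular singular without monodromy. It therefore
extends to an algebraic connection on $\mathbb A^1$ without singularities. A
nontrivial irreducible subquotient $\mathcal E'$ of this extension has no flat
sections, so its de Rham Euler characteristic is at most zero. By
\cite[II.6.21]{Del} that Euler characteristic is
$\operatorname{rk}\mathcal E'-\operatorname{Irr}_\infty\mathcal E'$, which is
positive because all slopes are less than one. Hence all irreducible
subquotients are trivial, contradicting $\sigma>0$.
\end{proof}

\begin{prop}\label{p:flat}
The schemes $Z_a$ form a finite flat family of degree $\dim V$ over the space of
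parameters $(a,z_1,\dotsc,z_m)$. The family extends, still finite and flat, to
$z_m=\infty$.
\end{prop}

\begin{proof}
Let $y_k=z/z_k$. An oper in $\bigcup_b\Op(a,b)$ is written uniquely as
\begin{equation}\label{e:partial}
z^{d_j}v_j=c_j+\sum_{k=1}^m\sum_{i=1}^{d_j}x_{kji}\,\frac{y_k}{(y_k-1)^i}.
\end{equation}
Here $c_j$ is determined by $a$, and $x_{kjd_j}$ is determined by $\mu_k$. By
\eqref{e:degrees} there remain $mN$ variables, and there are $mN$ equations. We
give $x_{kji}$ the weight $d_j-i$.

Expand $(z-z_k)^{d_j}v_j$ in powers of $y_k-1$. For $1\le l<d_j$ the $l$-th
coefficient is $x_{k,j,d_j-l}$ plus terms of lower weight. For $l\ge d_j$ it has
weight at most $d_j-1$, which is less than $l$. So the polynomial $P_\alpha$ at
$z_k$, evaluated on these coefficients, has weight at most $\alpha(\mu_k)$. Its
component of that weight is the polynomial $P_\alpha$ for an oper as in
Lemma~\ref{l:slope}, with $v_{j,l}=x_{k,j,d_j-l}$.

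These top components do not depend on the parameters. By Lemma~\ref{l:slope}
their only common zero is the origin, so they form a regular sequence.
Consequently the coordinate ring of the family is free over the base, of rank
$$
\prod_{k=1}^m\frac{\prod_{\alpha\in\Delta_+}\alpha(\mu_k)}{\prod_j(d_j-1)!}.
$$
This is $\dim V$, by \eqref{e:degrees} and Weyl's dimension formula. All the
coefficients used above are regular functions of $1/z_m$ at $1/z_m=0$, so the
argument applies there too.
\end{proof}

\subsection{}
Let $a\in\ft^\circ$. On $Z_a$ we have $g_\infty=g_0$. So for each point of $Z_a$
there is a unique $\beta\in\gamma+Q^\vee$ such that the exponent at $\infty$ is
$-a-\beta$. The map $\ft/W\to T/W$ induced by $\e$ is a local isomorphism at
this exponent. Therefore the exponent is locally constant on $Z_a$ also in the
scheme-theoretic sense, and
$$
Z_a=\bigsqcup_\beta\ Z_a\cap\Op(a,-a-\beta).
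$$
Let $I(\beta)$ be the length of the piece indexed by $\beta$, and set
$I(\beta)=0$ for $\beta\notin\gamma+Q^\vee$.

\begin{lem}\label{l:I}
The numbers $I(\beta)$ do not depend on $a\in\ft^\circ$ or on the $z_k$. The
finite sum $\chi_{\gamma_1,\dotsc,\gamma_m}:=\sum_\beta I(\beta)e^\beta$ is
$W$-invariant, its coefficients add up to $\dim V$, and
$$
\chi_{\gamma_1,\dotsc,\gamma_m}=\chi_{\gamma_1}\dotsm\chi_{\gamma_m}.
$$
\end{lem}

\begin{proof}
The label $\beta$ is locally constant on the family, and the base is connected.
With Proposition~\ref{p:flat} this gives the first assertion and the sum of the
coefficients. The $W$-invariance holds because $Z_{wa}=Z_a$.

For the last assertion take the fiber at $z_m=\infty$. In the expansions at
$z_1,\dotsc,z_{m-1}$ the terms of \eqref{e:partial} with $k=m$ disappear. So the
first $m-1$ groups of equations define the scheme $Z_a$ for
$\gamma_1,\dotsc,\gamma_{m-1}$. In the expansion at $z_m$ all the other terms
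combine to the constant $c_j+\sum_{k<m}x_{kj1}$, which is the value of
$z^{d_j}v_j$ at $\infty$ for the smaller system. Over the piece indexed by
$\beta'$, the last group of equations therefore defines the scheme
$Z_{a+\beta'}$ for $\gamma_m$. Since $a+\beta'\in\ft^\circ$, we obtain
$\chi_{\gamma_1,\dotsc,\gamma_m}=
\chi_{\gamma_1,\dotsc,\gamma_{m-1}}\chi_{\gamma_m}$.
\end{proof}

\section{Cycles on the Steinberg variety}\label{s:steinberg}

Let $\mathcal B$ be the variety of Borel subalgebras of $\h$. For $\zeta\in\ft$
let $\tilde\h_\zeta$ be the variety of pairs $(\xi,\bb')$ such that
$\bb'\in\mathcal B$, and $\xi\in\bb'$ has image $\zeta$ in $\ft$. These
varieties form a smooth family with $\tilde\h_0=T^*\mathcal B$. The Steinberg
variety is the locus $\xi=\xi'$ in $\tilde\h_0\times\tilde\h_0$. Its irreducible
components $S_y$, for $y\in W_H$, are the closures of the conormal bundles to
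the $H$-orbits of $(\bb_H,y\bb_H)$. In particular $S_{w_H}$ is the zero section
$\mathcal B\times\mathcal B$.

Fix a regular $\eta\in\ft$ and set $\zeta=-\tau\eta$ for $\tau\in\C$. If
$\tau\neq0$, then the locus $\xi=\xi'$ in
$\tilde\h_\zeta\times\tilde\h_{y\inv\zeta}$ is the single orbit
$$
L_y(\tau)=H\cdot\big((\zeta,\bb_H),(\zeta,y\bb_H)\big)\cong H/T.
$$
Let $L_y(0)$ be the limit of this cycle as $\tau\to0$. It is a linear
combination of the $[S_{y'}]$. These limit cycles are well known from the
construction of the Springer representations in \cite[Section 3.4]{CG}. We need
one relation among them, which we verify directly.

\begin{lem}\label{l:steinberg}
We have $\sum_{y\in W_H}\eps(yw_H)\,L_y(0)=[\mathcal B\times\mathcal B]$.
\end{lem}

\begin{proof}
We restrict $T$-equivariant classes of cycles in $\tilde\h_0\times\tilde\h_0$ to
the isolated fixed points $q_{y'}=((0,\bb_H),(0,y'\bb_H))$. The component $S_y$
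contains $q_{y'}$ only if $y'\le y$, and it is smooth at $q_y$. So a linear
combination of the $[S_y]$ is determined by these restrictions. Let $\Pi$ be the
product of the positive roots of $H$. The zero section restricts at $q_{y'}$ to
$\eps(y')\Pi^2$.

The point $q_{y'}$ extends to the section
$\tau\mapsto((\zeta,\bb_H),(y'y\inv\zeta,y'\bb_H))$ of fixed points, and the
restriction of $L_y(\tau)$ to this section is independent of $\tau$. For
$\tau\ne0$ the section meets $L_y(\tau)$ only if $y'=y$, and then each root of
$H$ occurs once in the normal space. So $L_y(0)$ restricts at $q_{y'}$ to
$\delta_{y,y'}\,\eps(w_H)\Pi^2$. The lemma follows.
\end{proof}

\section{Proof of Theorem~\ref{t:main}}\label{s:proof}

If $\mathcal C$ is empty, then $M=0$, and by \eqref{e:product} there are no
unitary opers. So we assume $\mathcal C=W_Hw_1$. Let
$$
\Sigma:=Z_{\mu_0}\cap\Op(\mu_0,\mu_\infty).
$$
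This set is finite by Proposition~\ref{p:flat}, and it contains all the unitary
opers.

\subsection{}
For $c\in T$ let $\tilde G_c=G\times_B cU$ be the manifold of pairs $(g,B')$
such that $g\in B'$ has image $c$ in $T$. It has dimension $2N$. For $(a,b)$
near $(\mu_0,\mu_\infty)$ let
$$
X(a,b)\subset\tilde G_{\e(-a)}\times(\tilde G_1)^m\times\tilde G_{\e(b+\gamma)}
$$
be the space of tuples $(g_k,B_k)_{k=0,\dotsc,m,\infty}$ satisfying
\eqref{e:product}. By Lemma~\ref{l:local}, in a neighborhood of each point of
$\Sigma$ we have a monodromy map
$$
F:\Op(a,b)\to X(a,b),
$$
which is holomorphic in the oper and in $(a,b)$.

\begin{lem}\label{l:smooth}
For $o\in\Sigma$, the spaces $X(a,b)$ form a smooth family near $F(o)$, with
fibers of dimension $2N(m+2)-\dim G$.
\end{lem}

\begin{proof}
We show that $g_0\dotsm g_mg_\infty\inv$ is a submersion to $G$ at $F(o)$, for
fixed $(a,b)$. In the right trivialization, the differential of
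$\tilde G_c\to G$ at $(g,B')$ has image $(1-\Ad g)\g+\uu'$. So an element
$Y\in\g$ which is orthogonal to the image of the whole differential is fixed by
all the $g_k$ and lies in all the $\bb_k$. We must show that $Y=0$.

The function $\xi=\Ad(\Phi\inv)Y$ is single-valued on $\Omega$ and satisfies
$\partial\xi+[f+v,\xi]=0$. Suppose $\xi_l$ is its lowest nonzero graded
component. Then $[f,\xi_l]=0$, so $l<0$. By Lemma~\ref{l:local}~(2), the
function $(z-z_k)^l\xi_l$ is bounded near $z_k$ for $k=0,\dotsc,m$, and
$z^l\xi_l$ is bounded near $\infty$. So $\xi_l$ is a polynomial of degree at
most $|l|$ with at least $(m+1)|l|$ zeros. This is impossible because $m\ge1$.
\end{proof}

\begin{prop}\label{p:count}
There are positive integers $\operatorname{mult}(o)$, one for each unitary oper
$o$, such that
\begin{equation}\label{e:count}
\sum_o\operatorname{mult}(o)=
\eps(w_Hw_1)\sum_{w\in W}\eps(w)\,I(-\mu_0-w\mu_\infty).
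\end{equation}
\end{prop}

\begin{proof}
By \eqref{e:partial}, $\Op(a,b)$ is an affine space of dimension $mN-r$. Let
$\Lambda$ be a cycle of codimension $mN-r$ in $X(a,b)$ which is supported on the
locus $g_1=\dotsb=g_m=1$. Its preimage under $F$ is finite. Since $X(a,b)$ is
smooth near the points concerned, each point of the preimage has a local
intersection multiplicity. We write $F\cdot\Lambda$ for their sum. The local
multiplicities are additive in $\Lambda$, positive if $\Lambda$ is effective,
and conserved in families, see \cite{Ful,Chi}.

\vskip .2cm
\noindent{\bf The cycles.} Let $w=yw_1\in\mathcal C$. For small $\tau$ set
$$
a=\mu_0+\tau\eta,\qquad b=\mu_\infty-\tau w\inv\eta,\qquad \zeta=-\tau\eta.
$$
Then $\e(-a)=s\,\e(\zeta)$ and $\e(b+\gamma)=w_1\inv(s\,\e(y\inv\zeta))$. We
have isomorphisms
$$
G\times_H\tilde\h_\zeta\cong\tilde G_{\e(-a)},\qquad
G\times_H\tilde\h_{y\inv\zeta}\cong\tilde G_{\e(b+\gamma)},
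$$
depending holomorphically on $\tau$. They send $(x,\xi,\bb_H)$ to the element
$xs\exp(2\pi i\xi)x\inv$, together with the conjugate by $x$ of $B$,
respectively of $w_1Bw_1\inv$. Indeed, no root outside $\Delta_H$ takes the
value $1$ at a point $c\in T$ close to $s$, and hence conjugation gives an
isomorphism $U\times_{U\cap H}c(U\cap H)\to cU$. The same holds with
$w_1Uw_1\inv$ in place of $U$.

For $\tau\ne0$ we have $a\in\ft^\circ$, so $g_0$ is regular semisimple. The
subspace of $X(a,b)$ given by $g_1=\dotsb=g_m=1$ is then smooth, and the
isomorphisms above identify it with
$$
\Lambda_w(\tau)=(G/B)^m\times\big(G\times_HL_y(\tau)\big).
$$
It has dimension $mN+2N$, and so codimension $mN-r$. For every $\tau$, including
$0$, the same isomorphisms give a closed embedding of
$(G/B)^m\times(G\times_H\{\xi=\xi'\})$ into $X(a,b)$. Therefore the limit of
$\Lambda_w(\tau)$ is the cycle
$\Lambda_w(0)=(G/B)^m\times(G\times_HL_y(0))$ in $X(\mu_0,\mu_\infty)$. By
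Lemma~\ref{l:steinberg},
\begin{equation}\label{e:relation}
\eps(w_Hw_1)\sum_{w\in\mathcal C}\eps(w)\,\Lambda_w(0)=[\Lambda],\qquad
\Lambda:=(G/B)^m\times\big(G\times_H(\mathcal B\times\mathcal B)\big).
\end{equation}
The variety $\Lambda$ consists of the tuples in which $g_1=\dotsb=g_m=1$ and
$g_0$ is semisimple. So $F\inv(\Lambda)$ is the set of unitary opers. We define
$\operatorname{mult}(o)$ to be the local intersection multiplicity of $F$ with
$\Lambda$ at $o$.

\vskip .2cm
\noindent{\bf The intersection numbers.} Let $\beta=-\mu_0-w\mu_\infty$, so that
$wb=-a-\beta$. For small $\tau\ne0$, all points of $Z_a\cap\Op(a,b)$ are close
to $\Sigma$, because the family $Z_a$ is finite over its base. The preimage of
$\Lambda_w(\tau)$ under $F$ is thus the whole scheme $Z_a\cap\Op(a,-a-\beta)$.
Since $\Lambda_w(\tau)$ is smooth, the intersection number is the length of this
scheme. Hence
$$
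F\cdot\Lambda_w(0)=F\cdot\Lambda_w(\tau)=I(\beta).
$$
Now \eqref{e:count} follows from \eqref{e:relation}, as the terms with
$w\notin\mathcal C$ vanish.
\end{proof}

\subsection{}
It remains to identify the numbers $I(\beta)$. For this we use the positivity in
Proposition~\ref{p:count}.

\begin{lem}\label{l:character}
We have $I(\beta)=\dim V[\beta]$.
\end{lem}

\begin{proof}
By Lemma~\ref{l:I} we may assume $m=1$, so that $\gamma=\gamma_1$. Write the
$W$-invariant element $\chi_\gamma$ as
$\sum n_\lambda\operatorname{ch}V_\lambda$, where $\lambda$ runs over the
dominant elements of $\gamma+Q^\vee$. By Weyl's character formula,
$$
n_\lambda=\sum_{w\in W}\eps(w)\,I(w(\lambda+\rho)-\rho).
$$
Apply Proposition~\ref{p:count} with $\mu_0=\rho$ and
$\mu_\infty=-w_0(\lambda+\rho)$. Then $H=G$ and $w_1=1$, and the right hand side
of \eqref{e:count} is $n_\lambda$. So $n_\lambda\ge0$, with strict inequality if
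there is a unitary oper with these exponents.

For $\lambda=\gamma$ there is one, namely the oper obtained from
$\Psi\inv\partial\Psi=f-\gamma/(z-z_1)$. It is nonsingular at $0$, so its
exponent there is $\rho$. Its exponents at $z_1$ and $\infty$ are $\gamma+\rho$
and $-w_0(\gamma+\rho)$, and its monodromy is central because $f-\gamma-\rho$ is
semisimple. Thus $n_\gamma\ge1$. Since
$\sum n_\lambda\dim V_\lambda=\dim V_\gamma$ by Lemma~\ref{l:I}, we conclude
that $\chi_\gamma=\operatorname{ch}V_\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Proposition~\ref{p:corr} the solutions form one copy of $H/(H\cap K)$ for
each unitary oper. By Proposition~\ref{p:count} and Lemma~\ref{l:character} the
multiplicities of the unitary opers add up to $M$.
\end{proof}

\section{Examples and comparison with known cases}

\subsection{}
Let $G=SL_2$ and set $\theta_k=\alpha_1(\mu_k)$. Then $4e^{u_1}|dz|^2$ is a
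metric of curvature one with cone angles $2\pi\theta_k$. Suppose
$\theta_0\notin\Z$. By Corollary~\ref{c:main}~(1), such a metric exists if and
only if one of the numbers $\theta_0+\theta_\infty$ and
$|\theta_0-\theta_\infty|$ is an integer which is at most
$\sum_{k=1}^m(\theta_k-1)$ and has the same parity as this sum. This is the
criterion of \cite{EGT}.

\subsection{}
Let $m=1$ and $\gamma_1=0$, so that there are only two sources. Then $M=1$ if
$\mu_\infty=-w_0\mu_0$, and $M=0$ otherwise. In the first case the solutions
form a single copy of $H/(H\cap K)$, in agreement with \cite{LWY,KLNW}.

\subsection{}
The next example shows the effect of the intermediate groups $H$. Let $m=1$, let
$V_{\gamma_1}$ be the adjoint representation of $\g^\vee$, and let
$\mu_\infty=-w_0\mu_0$. Then
$M=|\sum_{y\in W_H}\eps(y)\dim V[y\mu_0-\mu_0]|$. If $y\mu_0-\mu_0$ is a coroot,
then comparing lengths and using that $\mu_0$ is regular shows that $y$ is the
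corresponding reflection. Therefore
$$
M=r-\#\{\alpha\in\Delta_+\ |\ \alpha(\mu_0)=1\}.
$$
The roots counted here are simple roots of $H$. So there is a solution unless
$H$ is semisimple and $\mu_0$ is half the sum of its positive coroots. For
$SL_3$ this excludes only $\gamma_0=0$. For $Sp_4$ it also excludes the
non-integral strength for which the short and long simple roots take the values
$1/2$ and $1$ on $\mu_0$ only if the other long root takes the value $1$; since
that root takes the value $2$, this strength has $M=1$.

\subsection{}
Finally suppose that all strengths are integral. The unitary opers are then the
opers without monodromy which describe the spectrum of the Gaudin model for
$\g^\vee$, see \cite{Fre}. Rybnikov \cite{Ryb} proved that for real positions
their number is the dimension of the space of invariants in
Corollary~\ref{c:main}~(3). Comparing with Theorem~\ref{t:main}, we see that all
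multiplicities are equal to one when the sources lie on a circle. In that case
the solutions form exactly $M$ copies of $G/K$.

\end{document}
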